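\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\g{\mathfrak{g}}
\newcommand\f{\mathfrak{f}}
\newcommand\s{\mathfrak{s}}
\newcommand\kk{\mathfrak{k}}
\newcommand\lf{\mathfrak{l}}
\newcommand\cf{\mathfrak{c}}
\newcommand\uu{\mathfrak{u}}
\newcommand\su{\mathfrak{su}}
\newcommand\syp{\mathfrak{sp}}
\newcommand\Q{\mathcal{Q}}
\newcommand\ad{\operatorname{ad}}
\newcommand\diag{\operatorname{diag}}
\newcommand\SU{\mathrm{SU}}
\newcommand\U{\mathrm{U}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[Quaternionic K\"ahler manifolds of cohomogeneity one]{Cohomogeneity one quaternionic K\"ahler manifolds and Galicki's construction}
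\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete quaternionic K\"ahler manifolds of negative scalar curvature and dimension $4n\geq 8$ on which a compact Lie group acts isometrically with cohomogeneity one. Up to homothety they are the hyperbolic space $\HH H^n$ and a sequence of circle quotients of $\HH H^{n+1}$, one on each bundle $T^*\C P^n\otimes\mathcal O(-k)$ with $k\geq1$.
\end{abstract}
\maketitle

\section{Introduction}

A Riemannian manifold $(M,g)$ of dimension $4n\geq 8$ is quaternionic K\"ahler if it carries a parallel bundle $\Q$ of endomorphisms which is locally spanned by orthogonal almost complex structures $I_1$, $I_2$, $I_3=I_1I_2$. Such a metric is Einstein (see \cite[Chapter 14]{Besse}). Complete metrics of positive scalar curvature are very rigid: the LeBrun--Salamon conjecture, whose proof has been announced in \cite{OAI}, says that they are the symmetric spaces of Wolf \cite{Wolf}. In negative scalar curvature there are infinite dimensional families of complete metrics already on $\R^{4n}$ \cite{LeB}, and a classification can only be expected in the presence of symmetry.

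The first case beyond homogeneous spaces is that of an isometric action of cohomogeneity one, that is, with an orbit of codimension one. Hitchin \cite{Hit} solved the corresponding problem for $\SU(2)$-invariant anti-self-dual Einstein metrics in dimension four, where continuous families of complete metrics occur. In higher dimensions Dancer and Swann treated hyperk\"ahler manifolds with a compact simple group \cite{DS1}, and compact quaternionic K\"ahler manifolds with a semisimple group \cite{DS2}; see also \cite{PV}. In \cite{DS2} they also obtained partial results on non-compact manifolds. To our knowledge the classification of the complete metrics of negative scalar curvature has remained open.

Besides $\HH H^n$, examples come from the quaternionic reduction of hyperbolic space by a circle, which goes back to Galicki \cite{Gal1,Gal2}. We recall this construction in Section \ref{Gcon}; it gives a manifold $M_k$ for every integer $k\geq 1$. These examples are not new. Our main result is that there are no others.

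\begin{theorem}\label{MainThm}
Let $M$ be a complete connected quaternionic K\"ahler manifold of dimension $4n\geq 8$ and negative scalar curvature. Let $G$ be a compact connected Lie group acting on $M$ isometrically and almost effectively with cohomogeneity one.
\begin{enumerate}
\item If $G$ has a fixed point, then $\g$ contains $\syp(n)$ and $M$ is homothetic to $\HH H^n$.
\item If $G$ has no fixed point, then $\g$ is $\su(n+1)$ or $\uu(n+1)$, and $M$ is homothetic to $M_k$ for some $k\geq1$.
\end{enumerate}
\end{theorem}

We do not assume that $G$ is semisimple or that $M$ is simply connected, and nothing is assumed at infinity. The compactness of $G$ is essential, because there are many other complete examples with non-compact groups \cite{CDJL}.

Part of our argument has a parallel in the work of Bedulli, Gori and Podest\`a \cite{BGP} on homogeneous hypercomplex structures. They use an invariant metric to turn integrability into identities in $\g$. These identities single out a subalgebra $\s\oplus\R Z$, where $\s\cong\su(2)$ belongs to the highest root, and show that the quaternions act through $\ad(\s)$ on the Wolf complement $\f$. For semisimple groups the need for directions such as $Z$ then forces type $A$. We find the same configuration at every point of a normal geodesic, using the moment map of \cite{GL} in place of the Nijenhuis tensor. The interpretation of the moment map as a triple of elements of $\g$, and its relation with Nahm's equations, are due to Swann \cite{Sw}; see also \cite{Gam}. The resulting equations can be integrated, and the proof gives the metrics explicitly (Proposition \ref{normal}).

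Our last statement shows that the list has no repetitions.

\begin{proposition}\label{top}
The manifold $M_k$ is diffeomorphic to the total space of $T^*\C P^n\otimes\mathcal O(-k)$. For $n\geq2$ the manifolds $\HH H^n,M_1,M_2,\dots$ are pairwise non-diffeomorphic.
\end{proposition}

{\sc Notation}. We identify $\g$ with the corresponding Lie algebra of Killing fields, and fix an invariant inner product $\la\,,\ra$ on it. When an element of $\g$ appears as an argument of $g$ or of $I_a$, we mean its value at the point under consideration. The letters $(a,b,c)$ in a bracket relation denote a cyclic permutation of $(1,2,3)$. The metric is scaled so that its scalar curvature is $-8n(n+2)$.

\section{Preliminaries}

\subsection{Actions of cohomogeneity one}\label{coh}
For the following facts see \cite{AB}. A point is called \emph{regular} if its orbit is principal. Let $\gamma\colon\R\to M$ be a unit speed geodesic which is orthogonal to a principal orbit, and put $N=\dot\gamma$. Then $\gamma$ meets all orbits, and does so orthogonally. Its regular points are dense, and they all have the same isotropy group $L$.

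At a non-regular point the isotropy group $K$ is transitive on the unit sphere of the normal space to the orbit. The same holds for its identity component $K^o$ if the normal space has dimension at least two. In particular every smooth invariant function is critical at the non-regular points.

We shall use the list of compact connected linear groups which are transitive on spheres \cite[7.13]{Besse}:
\begin{equation}\label{spheres}
\begin{gathered}
\mathrm{SO}(r),\quad \U(r),\quad \SU(r),\quad \Sp(r),\quad \Sp(r)\U(1),\quad \Sp(r)\Sp(1),\\
\mathrm G_2\subset \mathrm{SO}(7),\quad \mathrm{Spin}(7)\subset \mathrm{SO}(8),\quad \mathrm{Spin}(9)\subset \mathrm{SO}(16).
\end{gathered}
\end{equation}
Einstein metrics are real analytic \cite[5.26]{Besse}. Hence so are Killing fields, geodesics and parallel frames along geodesics.

\subsection{The moment map}
With our normalization, and with $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the component of $R(X,Y)\in\syp(n)\oplus\Q$ along $\Q$ is $\sum_a g(I_aX,Y)I_a$ (see \cite[Chapter 14]{Besse}). In particular $\Q_p$ is a simple ideal of the holonomy algebra at $p$.

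Let $X$ be a Killing field. Then $\nabla X$ normalizes the holonomy algebra, so it lies in $\syp(n)\oplus\Q$. Its component $\mu(X)=\sum_a\mu_a(X)I_a$ along $\Q$ is the \emph{moment map} of $X$. Kostant's formula $\nabla_W(\nabla X)=R(W,X)$ (see \cite{Kos}) and the Bianchi identity give $\nabla[X,Y]=R(X,Y)-[\nabla X,\nabla Y]$. Taking components along $\Q$, we obtain
\begin{align}
\nabla_W\,\mu(X)&=\textstyle\sum_a g(I_aW,X)\,I_a,\label{dmu}\\
\mu_a([X,Y])&=g(I_aX,Y)-2\big(\mu_b(X)\mu_c(Y)-\mu_c(X)\mu_b(Y)\big).\label{bmu}
\end{align}

Given a point and a frame $(I_a)$ of $\Q$ at that point, define $m_a\in\g$ by $\la m_a,X\ra=\mu_a(X)$. Then \eqref{bmu} reads
\begin{equation}\label{basic}
\la[m_a,X],Y\ra=g(I_aX,Y)-2\big(\la m_b,X\ra\la m_c,Y\ra-\la m_c,X\ra\la m_b,Y\ra\big)
\end{equation}
for all $X,Y\in\g$. If the frame is parallel along $\gamma$, we get analytic curves $m_a(t)$ in $\g$, and \eqref{dmu} gives
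\begin{equation}\label{dot}
\la\dot m_a,X\ra=g(I_aN,X).
\end{equation}
At a regular point $I_aN$ is tangent to the orbit, so $\dot m_a\neq0$ there.

The function $F=\sum_a|m_a|^2$ on $M$ is smooth and $G$-invariant. Differentiating \eqref{dmu} and taking the trace gives $\operatorname{tr}\nabla^2\mu(X)=4n\,\mu(X)$. Hence, if $(X_i)$ is an orthonormal basis of $\g$ and $\Delta=\operatorname{div}\operatorname{grad}$,
\begin{equation}\label{lap}
\Delta F=8nF+6\textstyle\sum_i g(X_i,X_i).
\end{equation}

\subsection{Galicki's construction}\label{Gcon}
We use the following theorem of Galicki and Lawson \cite{GL}. Let a circle act isometrically on a quaternionic K\"ahler manifold of dimension $4n+4$ and non-zero scalar curvature, and suppose that it acts freely on the zero set $\mathcal Z$ of its moment map. Then $\mathcal Z$ is a submanifold of codimension three, and $\mathcal Z/S^1$ is quaternionic K\"ahler with the submersion metric and the induced bundle $\Q$. Its scalar curvature has the same sign as the original one.

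Identify $\HH H^{n+1}$ with the unit ball of $\HH^{n+1}$, and write $x=z+jw$ with $z,w\in\C^{n+1}$. For an integer $k\geq1$ consider the circle action
\[
x\longmapsto e^{i(k+2)\psi/2}\,x\,e^{-ik\psi/2},\qquad\text{that is,}\qquad (z,w)\longmapsto\big(e^{i\psi}z,\ e^{-i(k+1)\psi}w\big).
\]
Its moment map vanishes where $(k+2)\sum_l\bar x_l\,i\,x_l=k\,i$. Thus
\begin{equation}\label{zero}
\mathcal Z=\Big\{(z,w):\ \sum_l z_lw_l=0,\quad |z|^2=|w|^2+\frac{k}{k+2},\quad |w|^2<\frac1{k+2}\Big\}.
\end{equation}
The action on $\mathcal Z$ is free because $z\neq0$, and we put $M_k=\mathcal Z/S^1$. This manifold is complete, since $\mathcal Z$ is closed in $\HH H^{n+1}$. For $n\geq2$ the orbits of $\SU(n+1)$, acting by left multiplication, are the level sets of $|w|$. So the action on $M_k$ has cohomogeneity one and no fixed point, and its singular orbit is $\{w=0\}=\C P^n$.

\begin{lemma}\label{weight}
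At the point of the singular orbit where $z$ is a multiple of the first basis vector, the element $\diag(e^{i\theta},B)\in\SU(n+1)$ acts on $\Q$ as a rotation through the angle $\pm k\theta$.
\end{lemma}

\begin{proof}
Compose this element with the element $\psi=-\theta$ of the circle. The resulting isometry of $\HH H^{n+1}$ fixes pointwise the disc on which $w=0$ and $z$ is a multiple of the first basis vector. Its action on $\Q$ is parallel along this disc. At the origin its $\Sp(1)$-component is $e^{\pm ik\theta/2}$.
\end{proof}

\section{Proof of the main results}

\subsection{The equations along a normal geodesic}
We first choose a good frame.

\begin{lemma}\label{frame}
There is a parallel frame $(I_a)$ along $\gamma$ for which $m_1,m_2,m_3$ are pairwise orthogonal for all $t$. Put $x_a=|m_a|^2$ and $y_a=\dot x_a/2$. Then the value of $m_a(t)$ at $\gamma(t)$ is $y_aI_aN$, and
\begin{equation}\label{nahm}
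[m_a,m_b]=y_a\dot m_c-2x_am_c=y_b\dot m_c-2x_bm_c.
\end{equation}
\end{lemma}

\begin{proof}
Fix a regular time, and take a parallel frame in which the Gram matrix $\Gamma=(\la m_a,m_b\ra)$ is diagonal at that time. Setting $X=m_a$ in \eqref{basic} gives $g(I_am_a,Y)=0$ for all $Y\in\g$. So the value of $m_a$ is a multiple of $I_aN$. By \eqref{dot}, $\dot\Gamma$ is then diagonal as well, and the multiple is $\dot\Gamma_{aa}/2$.

Hence $\dot\Gamma$ commutes with $\Gamma$ at every regular time. On an interval of regular times where the eigenvalues of $\Gamma$ have constant multiplicities, its spectral projections are therefore constant. So one parallel frame diagonalizes $\Gamma$ on this interval, and by analyticity on all of $\R$. The formula for the value of $m_a$ holds at the regular times, and by continuity at all times.

Finally, use \eqref{dot} in \eqref{basic}, first for the index $a$ with $X=m_b$ and then for the index $b$ with $X=m_a$. This gives \eqref{nahm}.
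\end{proof}

From now on the frame is the one given by Lemma \ref{frame}. We shall be concerned with the condition
\begin{equation}\tag{$*$}
\text{each of the curves $m_1(t)$, $m_2(t)$ lies on a fixed line through $0\in\g$.}
\end{equation}

\begin{lemma}\label{dich}
Either $x_1\equiv x_2\equiv x_3$, or $(*)$ holds after a cyclic permutation of the frame.
\end{lemma}

\begin{proof}
By \eqref{nahm} we have $(y_a-y_b)\dot m_c=2(x_a-x_b)m_c$. Suppose that $x_a\not\equiv x_b$. Since $m_c\not\equiv0$, we have $y_a\not\equiv y_b$, and so $m_c\wedge\dot m_c\equiv0$. Being analytic, $m_c$ lies on a fixed line. If the three functions are not all equal, one of them differs from both the others, and we call it $x_3$.
\end{proof}

The next statement is the counterpart of the first layer of the decomposition in \cite{BGP}.

\begin{proposition}\label{normal}
Assume $(*)$. After rescaling $\la\,,\ra$ and replacing $t$ by $\pm t+\mathrm{const}$, the following hold.
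\begin{itemize}
\item[(i)] There is an orthogonal decomposition $\g=\uu\oplus\lf_0\oplus\f$ with $\uu=\s+\R Z$. Here $\s\cong\su(2)$ has a basis $u_1,u_2,u_3$ with $|u_a|^2=2$ and $[u_a,u_b]=2u_c$. The element $Z$, which may be zero, commutes with $\s$. The subspace $\lf_0$ commutes with $\uu$ and vanishes along $\gamma$.
\item[(ii)] The space $\f$ is a $\uu$-module of dimension $4n-4$, and the operators $U_a=\ad u_a|_\f$ satisfy the quaternion relations. The symmetric operator $A=-U_3\ad Z|_\f$ satisfies $A^2=\kappa^2$ for some constant $0\leq\kappa<\frac12$.
\item[(iii)] The point $\gamma(t)$ is regular for $t>0$, and $\gamma(0)$ is not. The orbit space is parametrized by $t\geq0$, and
\[
m_1=\rho u_1,\qquad m_2=\rho u_2,\qquad m_3=\sigma u_3+(1+2\sigma)Z.
\]
For $t>0$ the functions $\sigma>\sigma_0=\kappa/(1-2\kappa)$ and $\rho>0$ are determined by
\begin{equation}\label{sol}
\rho^2=\sigma^2-\kappa^2(1+2\sigma)^2,\qquad t=\int_{\sigma_0}^{\sigma}\frac{\sqrt{\sigma+2\rho^2}}{\rho\,(1+2\sigma)}\,d\sigma .
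\end{equation}
\item[(iv)] If $X\in\g$ has component $X_\f$ in $\f$, then at $\gamma(t)$
\begin{equation}\label{metric}
\begin{split}
g(X,X)={}&(\sigma+2\rho^2)\big(\la u_1,X\ra^2+\la u_2,X\ra^2\big)+\dot\sigma^2\la u_3+2Z,X\ra^2\\
&+\big\la(\sigma+(1+2\sigma)A)X_\f,X_\f\big\ra .
\end{split}
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
We work on a maximal interval $\mathcal J$ of regular times.

\emph{Step 1: the subalgebra $\uu$.} Write $m_1=r_1e_1$ and $m_2=r_2e_2$ with $e_1,e_2$ constant and orthonormal. Then $\dot r_1\neq0$ on $\mathcal J$. Put $e=[e_1,e_2]$ and $\varphi=\dot r_1\dot r_2-2r_1r_2$. Equations \eqref{nahm} become
\begin{equation}\label{three}
[m_3,e_1]=\varphi e_2,\qquad [e_2,m_3]=\varphi e_1,\qquad r_2\,e=\dot r_1\dot m_3-2r_1m_3 .
\end{equation}
The first two equations and their derivatives, together with the third, show that $[e,e_1]\in\R e_2$ and $[e_2,e]\in\R e_1$. By invariance of the inner product, $[e,e_1]=|e|^2e_2$, $[e_2,e]=|e|^2e_1$ and $\varphi=\la m_3,e\ra$.

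So $\s=\operatorname{span}(e_1,e_2,e)$ is a subalgebra, which is either abelian or isomorphic to $\su(2)$. The component $z(t)$ of $m_3(t)$ orthogonal to $\s$ commutes with $\s$. By \eqref{three} it satisfies $\dot r_1\dot z=2r_1z$, so it lies on a fixed line. Hence the elements $m_a(t)$, $t\in\mathcal J$, generate a subalgebra $\uu=\s+\R z$ of dimension at most four.

\emph{Step 2: the complement.} Fix $t\in\mathcal J$. The tangent space to the orbit is $V\oplus D$, where $V$ is spanned by the vectors $I_aN$ and $D$ is a quaternionic subspace of dimension $4n-4\geq4$. By \eqref{dot} the values of the elements of $\uu^\perp$ form a subspace $D'\subset D$. Its codimension in $D$ is at most one, because $\dim\uu\leq4$. Therefore $I_1D'+I_2D'=D$.

For $X\in\uu$ and $Y\in\uu^\perp$, equation \eqref{basic} gives $g(I_aX,Y)=0$. So the values of the elements of $\uu$ are orthogonal to $D$. They therefore lie in $V$, and $D'=D$.

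For $X,Y\in\uu^\perp$, equation \eqref{basic} reads $\la[m_a,X],Y\ra=g(I_aX,Y)$. Hence $m_a\neq0$, and an element of $\uu^\perp$ vanishes at $\gamma(t)$ if and only if it commutes with $m_a$. Taking $a=1$, we see that the space $\lf_0$ of these elements does not depend on $t$. So it vanishes along $\gamma$ and commutes with $\uu$.

Let $\f=(\uu\oplus\lf_0)^\perp$. This is a $\uu$-module, and evaluation identifies it with $D$. Write $g=\la S\,\cdot,\cdot\ra$ on $\f$, where $S$ is symmetric and positive. Then
\begin{equation}\label{SI}
\ad m_a|_\f=SI_a .
\end{equation}
In particular every non-trivial real combination of $m_1,m_2,m_3$ acts invertibly on $\f$. This is impossible if $\uu$ is abelian, since some such combination would then kill a common eigenvector in $\f^\C$. So $\s\cong\su(2)$.

\emph{Step 3: the action on $\f$.} Rescale $\la\,,\ra$ and choose a basis $(u_a)$ as in (i) with $m_1=\rho_1u_1$, $m_2=\rho_2u_2$ and $\rho_1,\rho_2>0$. Write $m_3=\sigma u_3+z$.

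By \eqref{SI} the kernel of $\ad(m_1+im_2)$ on $\f^\C$ has half the dimension of $\f^\C$. A non-zero element of $\s^\C$ has a kernel of dimension at most one on each irreducible module, and $\f^\C$ has no trivial summand. Therefore all the irreducible summands have dimension two, and $m_1+im_2$ is singular on each of them. It follows that the $U_a$ satisfy the quaternion relations, and that $\rho_1=\rho_2$. We call this function $\rho$.

Since $I_1I_2^{-1}I_3=1$, equation \eqref{SI} gives
\[
S=(\ad m_1)(\ad m_2)^{-1}(\ad m_3)=\sigma+A',\qquad A'=-U_3\ad z|_\f .
\]
The symmetric operator $A'$ anticommutes with $U_1$, so its spectrum is symmetric about zero. As $S$ is positive, $\sigma>0$. The identity $I_1^2=-1$, with $I_1=\rho S^{-1}U_1$, becomes
\begin{equation}\label{quad}
\rho^2=\sigma^2-A'^2 .
\end{equation}

\emph{Step 4: integration.} Now $x_1=x_2=2\rho^2$, and \eqref{nahm} gives
\begin{equation}\label{ode}
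\dot\rho^2=\sigma+2\rho^2,\qquad \dot\rho\,\dot\sigma=\rho(1+2\sigma),\qquad \dot\rho\,\dot z=2\rho z .
\end{equation}
The last two equations show that $Z=z/(1+2\sigma)$ is constant. Then $A'=(1+2\sigma)A$. By \eqref{quad}, $A^2$ is a scalar $\kappa^2$ with $\kappa\geq0$, and the first formula in \eqref{sol} holds. Since $\rho$ and $\sigma$ are positive, $\kappa<\frac12$ and $\sigma>\sigma_0$.

Reversing $\gamma$ if necessary, we may assume that $\dot\rho>0$. Then $\dot\sigma=\rho(1+2\sigma)/\sqrt{\sigma+2\rho^2}$. The integral in \eqref{sol} converges at $\sigma_0$ and diverges at infinity. So after a translation of $t$ we have $\mathcal J\subset(0,\infty)$, and \eqref{sol} holds on $\mathcal J$.

Along the solution \eqref{sol}, the function $F=4\rho^2+2\sigma^2+(1+2\sigma)^2|Z|^2$ has positive derivative on all of $(0,\infty)$. But $F$ is critical at every finite endpoint of $\mathcal J$. Hence $\mathcal J=(0,\infty)$, and different values of $t\geq0$ give different orbits. These are all the orbits, since an element of the isotropy group at $\gamma(0)$ reverses $\gamma$.

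Finally, by \eqref{dot} the value of $X$ has component $\sum_a\la\dot m_a,X\ra I_aN$ in $V$. Its component in $D$ is the value of $X_\f$. This gives \eqref{metric}.
\end{proof}

We now turn to the other alternative of Lemma \ref{dich}.

\begin{lemma}\label{crit}
The function $F$ has a critical point on $\gamma$.
\end{lemma}

\begin{proof}
By Section \ref{coh} we may assume that all the orbits are principal. For an invariant function $h$ we then have $\Delta h=\ddot h+\eta\dot h$, where $\eta$ is the mean curvature of the orbits. The Riccati inequality
\[
\dot\eta\leq-\frac{\eta^2}{4n-1}-\mathrm{Ric}(N,N)
\]
holds on all of $\R$, and $\mathrm{Ric}(N,N)$ is constant. So $|\eta|\leq C$ for some $C>0$.

We claim that an invariant function $h\geq0$ with $\Delta h\geq\varepsilon>0$ attains its minimum. Every critical point of $h(t)$ is a strict local minimum, so it suffices to find one. If there is none, we may assume that $\dot h>0$. Where $\dot h\leq\varepsilon/2C$ we have $\ddot h\geq\varepsilon/2$. So if this inequality held at some time, $\dot h$ would be negative at some earlier time. Therefore $\dot h>\varepsilon/2C$ everywhere, which contradicts $h\geq0$.

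The algebra $\g$ is not abelian. Otherwise, by \eqref{basic}, the form $g(I_1\cdot,\cdot)$ would have rank at most two on an orbit, whereas its rank on a hypersurface is $4n-2$. Let $(X_i)$ be an orthonormal basis of $[\g,\g]$, and put $h=\sum_ig(X_i,X_i)$. This function is positive, because a non-zero ideal cannot vanish at a regular point. Since $[\g,\g]$ is semisimple, there is a constant $\varepsilon>0$ with
\[
\varepsilon h\leq\sum_{i,l}g([X_i,X_l],[X_i,X_l])\leq4h\sum_i|\nabla X_i|^2 .
\]
The Ricci curvature is negative, so Bochner's formula gives $\Delta h\geq2\sum_i|\nabla X_i|^2\geq\varepsilon/2$. By the claim, $h$ has a positive minimum. Then \eqref{lap} shows that $\Delta F\geq6\min h>0$, and the claim applies to $F$.
\end{proof}

\begin{lemma}\label{equal}
If $x_1\equiv x_2\equiv x_3$, then $G$ has a fixed point.
\end{lemma}

\begin{proof}
Let $p$ be a critical point of $F$ on $\gamma$, and let $x$ be the common value of the $x_a$ at $p$. Denote by $K$ the isotropy group of $p$ and by $T$ the tangent space to its orbit. We show that $T=0$. At $p$ we have $y_a=0$, so $m_a\in\kk$ by Lemma \ref{frame}.

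Suppose first that $x=0$. Then $\kk$ acts trivially on $\Q_p$. By \eqref{basic} the spaces $T$, $I_1T$, $I_2T$, $I_3T$ are pairwise orthogonal. If $T\neq0$, then $I_1T$ is a proper non-zero $K^o$-invariant subspace of $T^\perp$. This is impossible, because $K^o$ is transitive on the unit sphere of $T^\perp$.

Suppose now that $x>0$. By \eqref{nahm}, $[m_a,m_b]=-2xm_c$. So the $m_a$ span a subalgebra $\s\cong\su(2)$ of $\kk$. It is an ideal of $\kk$, since the moment map is equivariant. At $p$ we can write
\[
\nabla m_a=xC_a,\qquad C_a=I_a+B_a,\qquad B_a\in\syp(n),
\]
and we have $[C_a,C_b]=2C_c$ and $[B_a,B_b]=2B_c$.

Take $X\in\kk^\perp$, with value $v\in T$, and apply \eqref{basic} with $Y=[m_a,X]$. The value of $Y$ at $p$ is $-xC_av$, so
\[
0\leq|Y|^2=-x\,g(I_av,C_av).
\]
Summing over $a$, we see that the symmetric operator $\Theta=-\sum_aI_aC_a=3-\sum_aI_aB_a$ satisfies $g(\Theta v,v)\leq0$ for all $v\in T$.

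Write $T_pM^\C=E\otimes\C^2$, where the $B_a$ act on $E=\C^{2n}$ and the $I_a$ act on $\C^2$. Let $W_l$ denote the irreducible $\su(2)$-module of dimension $l+1$; its Casimir eigenvalue is $l(l+2)$. A summand $W_l$ of $E$ contributes $W_{l+1}\oplus W_{l-1}$ to the representation $(C_a)$, where $W_{-1}=0$. Comparing the Casimir operators of $(B_a)$ and $(C_a)$, we find that $\Theta$ acts on these two pieces as $l+3$ and $1-l$.

Let $P\subset T_pM$ be the sum of the positive eigenspaces of $\Theta$. Then $P^\C$ is the sum of the pieces $W_{l+1}$, so $\dim P>2n\geq4$. Since $P\cap T=0$, orthogonal projection embeds $P$ in $T^\perp$ as an $\s$-module.

Thus $K^o$ is transitive on the unit sphere of $T^\perp$, which has dimension at least four, and the ideal $\s$ acts non-trivially on $T^\perp$. By \eqref{spheres}, $K^o$ acts as $\Sp(r)\Sp(1)$, with $\s$ corresponding to the last factor. So $(T^\perp)^\C$ is a sum of copies of $W_1$. Hence only $l=0$ occurs, $P=T_pM$, and $T=0$.
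\end{proof}

\subsection{Proof of Theorem \ref{MainThm}, part (1)}
Let $p=\gamma(0)$ be a fixed point. Then $G$ acts on $T_pM$ as a subgroup of $\Sp(n)\Sp(1)$ which is transitive on the unit sphere. None of $\mathfrak{so}(4n)$, $\su(2n)$, $\mathfrak{so}(7)$ for $n=2$, and $\mathfrak{so}(9)$ for $n=4$ embeds in $\syp(n)$. So by \eqref{spheres} the image of $G$ contains the factor $\Sp(n)$, and we may assume that $G=\Sp(n)$ and $L=\Sp(n-1)$.

The moment map vanishes at $p$, and by \eqref{dot} its restriction to $\lf$ vanishes along $\gamma$. By \eqref{basic} the elements $m_a(t)$ commute with $\lf$. So they lie in its centralizer $\s\cong\su(2)$. They are pairwise orthogonal, and therefore $[m_a,m_b]\wedge m_c=0$. Moreover $y_a\not\equiv0$, because $x_a(0)=0$ and $x_a\not\equiv0$. Equation \eqref{nahm} now gives $m_c\wedge\dot m_c\equiv0$, so $(*)$ holds.

Proposition \ref{normal} applies with $Z=0$ and $\kappa=0$. Hence $M\setminus\{p\}$ is $\Sp(n)/\Sp(n-1)\times(0,\infty)$, with the metric determined by \eqref{metric}. The same argument applies to the action of $\Sp(n)$ on $\HH H^n$. So the complements of the fixed points in $M$ and in $\HH H^n$ are isometric, and so are their metric completions $M$ and $\HH H^n$. \qed

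\subsection{Proof of Theorem \ref{MainThm}, part (2)}
Suppose that $G$ has no fixed point. By Lemmas \ref{dich} and \ref{equal} we may assume $(*)$, and we use the notation of Proposition \ref{normal}. If $\kappa=0$, then $A=0$ and $\sigma$, $\rho$, $\dot\sigma$ all tend to zero with $t$. By \eqref{metric} the point $\gamma(0)$ would then be fixed. So $\kappa>0$.

We first determine $\g$. The centralizer of $\s$ is $\cf=\lf_0\oplus\R Z$, and $\g=\s\oplus\cf\oplus\f$. The eigenvalues of $\ad u_3$ on $\g^\C$ are $0,\pm i,\pm2i$, and the eigenvalue $2i$ is simple. Therefore $\s$ lies in one simple ideal $\g_1$, which also contains $\f$. If the roots of $\g_1$ are ordered so that $-iu_3$ is dominant, then $\s$ is the subalgebra of the highest root $\vartheta$. In other words $\g_1=\s\oplus(\cf\cap\g_1)\oplus\f$ is the Wolf decomposition \cite{Wolf}.

The element $Z$ is central in $\cf$ and acts non-trivially on $\f$. So its component $Z_1$ in $\g_1$ is a non-zero central element of $\cf\cap\g_1$. The dimension of the center of $\cf\cap\g_1$ is one less than the number of simple roots which are not orthogonal to $\vartheta$. It is thus non-zero only in type $A$. Since $\dim\f=4n-4$, we get $\g_1=\su(n+1)$.

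Let $\g_2\subset\cf$ be the ideal complementary to $\g_1$. Then $[\g,\g_2]\subset[\cf,\cf]\subset Z^\perp$. So $\g_2\cap Z^\perp$ is an ideal contained in $\lf_0$, and it is zero because the action is almost effective. Hence $\dim\g_2\leq1$, and $\g$ is $\su(n+1)$ or $\uu(n+1)$.

Next we show that $\kappa$ determines $M$. By \eqref{metric}, evaluation is injective on $\s\oplus\f$ for $t>0$. So $\SU(n+1)$ is transitive on the principal orbits, and from now on we consider only the action of this group. Formula \eqref{metric} holds on $\g_1$ with $Z_1$ in place of $Z$, and $\la X,Y\ra=-\operatorname{tr}XY$ there.

Applying an automorphism of $\su(n+1)$, we may assume that $(u_a)$ is a fixed basis of the upper left $\su(2)$, with $u_3=\diag(i,-i,0,\dots,0)$. We may also assume that $Z_1=\kappa Z_0$, where
\[
Z_0=\diag(i,i,0,\dots,0)-\tfrac{2i}{n+1}\mathrm{Id}.
\]
Indeed $Z_1=\pm\kappa Z_0$, and the two signs are exchanged by an outer automorphism which fixes $\s$ pointwise.

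At $p=\gamma(0)$ we have $\rho=\dot\sigma=0$ and $\kappa(1+2\sigma_0)=\sigma_0$. So the $\g_1$-component of $m_3(0)$ is
\begin{equation}\label{m0}
\sigma_0(u_3+Z_0)=2\sigma_0\Big(\diag(i,0,\dots,0)-\tfrac{i}{n+1}\mathrm{Id}\Big).
\end{equation}
On $\f$ we have $\ad m_3=U_3(\sigma+(1+2\sigma)A)$. Hence, by \eqref{metric}, the isotropy algebra at $p$ is the centralizer of the element \eqref{m0}. The subgroup $\mathrm S(\U(1)\times\U(n))$ is its own normalizer for $n\geq2$, so it is the isotropy group $K$. The singular orbit is therefore $\C P^n$, and $K/L=S^{2n-1}$.

It follows that $L$ is connected. Its Lie algebra is the null space of \eqref{metric}. So the regular part $\SU(n+1)/L\times(0,\infty)$, together with its metric, depends only on $\kappa$. The same is true of its metric completion $M$.

It remains to find the possible values of $\kappa$. Let $X=i\diag(d_0,\dots,d_n)\in\kk$. By \eqref{m0}, $\mu(X)=2\sigma_0d_0I_3$ at $p$. So the flow of $X$ rotates $\Q_p$ with angular speed $4\sigma_0d_0$. The flow of $u_3$ is $2\pi$-periodic, and hence $k=4\sigma_0$ is a positive integer. It determines
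\[
\kappa=\frac{\sigma_0}{1+2\sigma_0}=\frac{k}{2k+4}.
\]
Moreover $\diag(e^{i\theta},B)\in K$ rotates $\Q_p$ through the angle $\pm k\theta$.

All of this applies in particular to the manifold $M_k$ of Section \ref{Gcon}, suitably rescaled. By Lemma \ref{weight} the integer attached to $M_k$ is $k$. So $M$ and $M_k$ have the same value of $\kappa$, and they are isometric. \qed

\subsection{Proof of Proposition \ref{top}}
The cotangent bundle of $\C P^n$ is the tensor product of $\mathcal O(-1)$ with the bundle whose fibre at $[z]$ is the annihilator of $z$. The circle acts on $z$ with weight $1$ and on $w$ with weight $-(k+1)$. So by \eqref{zero}, $M_k$ is an open disc bundle in $\mathcal E=T^*\C P^n\otimes\mathcal O(-k)$. In particular it is not contractible, unlike $\HH H^n$.

The Euler sequence gives a smooth isomorphism $\mathcal E\oplus\mathcal O(-k)\cong\mathcal O(-k-1)^{n+1}$. If $\xi$ generates $H^2(M_k;\mathbb Z)$, then
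\[
p_1(M_k)=p_1(\C P^n)+p_1(\mathcal E)=\big(nk^2+2(n+1)(k+1)\big)\,\xi^2 .
\]
For $n\geq2$ the class $\xi^2$ generates $H^4(M_k;\mathbb Z)\cong\mathbb Z$ and does not depend on the choice of $\xi$. Its coefficient is strictly increasing in $k$, and the claim follows. \qed

\end{document}
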